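\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{recollection}[equation]{Recollection}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\fbar}{\bar{f}}
\newcommand{\gbar}{\bar{g}}
\newcommand{\Ani}{\mathbf{Ani}}
\newcommand{\Catinfty}{\mathbf{Cat}_{\infty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Map}{Map}
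\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Un}{Un}

\title{\Large Pushouts along fully faithful functors via a single gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Haine, Ramzi, and Steinebrunner that describes the four types of mapping anima in a pushout of $\infty$-categories along a fully faithful functor.
We obtain the hardest formula first, by gluing two presheaves and pasting two pullback squares.
The other three turn out to be special cases of it.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The universal property of a pushout of $\infty$-categories describes the functors out of it, but gives no direct access to its morphisms.
In general, these are built from arbitrarily long words in the morphisms of the two pieces.

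Haine, Ramzi, and Steinebrunner showed that if one leg is fully faithful, then words of length three suffice, in a precise homotopical sense.
The purpose of this note is to give a short proof of their result.
In the statement, $\Ar(-)$ denotes the arrow $\infty$-category and $\abs{-}$ the realization.

\begin{theorem}[{\cite[Theorem 0.1]{HRS}}]\label{thm:main}
Let $f$ be a fully faithful functor, and let
\begin{equation}\label{sq:pushout}
\begin{tikzcd}[column sep=2.5em]
\Acal \arrow[r,"g"] \arrow[d,"f"',hook] & \Ccal \arrow[d,"\fbar"] \\
\Bcal \arrow[r,"\gbar"'] & \Dcal
\end{tikzcd}
\end{equation}
be a pushout of $\infty$-categories.
Then the following hold.
\begin{enumerate}
\item[(1)] The functor $\fbar$ is fully faithful.
\item[(2)] For $b\in\Bcal$ and $c\in\Ccal$, composition gives an equivalence
\[
\abs{\Bcal_{b/}\times_{\Bcal}\Acal\times_{\Ccal}\Ccal_{/c}}
\xrightarrow{\ \sim\ } \Map_{\Dcal}(\gbar(b),\fbar(c)).
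\]
\item[(3)] For $b\in\Bcal$ and $c\in\Ccal$, composition gives an equivalence
\[
\abs{\Ccal_{c/}\times_{\Ccal}\Acal\times_{\Bcal}\Bcal_{/b}}
\xrightarrow{\ \sim\ } \Map_{\Dcal}(\fbar(c),\gbar(b)).
\]
\item[(4)] For $b_0,b_1\in\Bcal$, the square
\begin{equation}\label{sq:fourth}
\begin{tikzcd}[column sep=1.5em]
\abs{\Bcal_{b_0/}\times_{\Bcal}\Acal\times_{\Bcal}\Bcal_{/b_1}} \arrow[r] \arrow[d]
& \Map_{\Bcal}(b_0,b_1) \arrow[d,"\gbar"] \\
\abs{\Bcal_{b_0/}\times_{\Bcal}\Acal\times_{\Ccal}\Ar(\Ccal)\times_{\Ccal}\Acal\times_{\Bcal}\Bcal_{/b_1}} \arrow[r]
& \Map_{\Dcal}(\gbar(b_0),\gbar(b_1))
\end{tikzcd}
\end{equation}
is a pushout of anima.
Its rows are given by composition, and its left column by $a\mapsto(a,\id_{g(a)},a)$.
\end{enumerate}
\end{theorem}

In \cite{HRS} these assertions are established in the order listed.
Item (1) comes from a result on pullbacks of functors with fully faithful adjoints, item (2) from a Beck--Chevalley equivalence, and item (3) from duality.
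The proof of (4) uses the first three items, the auxiliary pushouts $\Bcal\sqcup^{\Acal}\Bcal$ and $\Dcal\sqcup^{\Ccal}\Dcal$, and a study of several categories of necklaces based on the Segalification formula of Barkan and Steinebrunner \cite{BS}.

We reverse the order, and none of these tools is then needed.
There are two observations.
The first is that (4) can be proved with no prior knowledge of any mapping anima of $\Dcal$.
As $b_0$ varies, the pushout predicted by \eqref{sq:fourth} is a presheaf on $\Bcal$.
It glues to a presheaf on $\Ccal$, and one diagram of two pullback squares shows that the result is represented by $\gbar(b_1)$.

The second observation is that \emph{item \textup{(4)} contains the rest of the theorem}.
We may adjoin an isolated object to both $\Acal$ and $\Bcal$, and send it to any object of $\Ccal$ we like, without changing $\Dcal$.
If $b_0$, $b_1$, or each of them is such a new object, then the top row of \eqref{sq:fourth} is empty, and the bottom row is the map in (3), (2), or (1), respectively.

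\subsection{Related work}

Studying a pushout through its presheaves is not a new idea.
It is how Martini and Wolf prove (1) in \cite[\S6.3]{MW} and how (1)--(3) are proved in \cite{HRS}, and Sattler applies it to Dwyer functors in \cite{SaDwyer}.
Building a candidate family by gluing and then recognizing it by a universal property is also the standard approach to path anima in pushouts; see Kraus--von Raumer \cite{KvR} and W\"arn \cite{Wa}.

The closest work is a note of Sattler \cite{Sa} on the same mapping anima, extracted from joint work with W\"arn on a categorical zigzag construction.
It begins by constructing adjoints for the functors that an adjunction induces on slices, and by showing that they inherit full faithfulness \cite[Lemmas 1 and 2]{Sa}.
Our square \eqref{sq:P} and the computation of its restriction to $\Acal$ are an instance of the duals of the formulas given there.
We had access only to this opening part of the note, so we cannot compare the two arguments step by step, and we claim no priority for Proposition~\ref{prop:gluing} or for doing without necklaces.

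What we contribute is the shape of the proof.
We set up no adjunctions on slices and prove no stability result for adjoints under pullback: the only universal property we verify is the one in diagram \eqref{diag:paste}.
Items (1)--(3) then require no further work with presheaves, thanks to the reduction in \S\ref{subsec:three}, which we have not seen elsewhere.

\subsection{Linear overview}

Section~\ref{sec:Kan} recalls the pointwise formula for left Kan extensions in terms of fibrations.
Apart from the Yoneda lemma and straightening, this is our only outside input.
Section~\ref{sec:gluing} contains the gluing argument.
In Section~\ref{sec:mapping} we evaluate its result to obtain (4), and then specialize to (1)--(3).

\subsection{Notational conventions}

We work in a universe in which the $\infty$-categories in \eqref{sq:pushout} are small.
The realization $\abs{-}\colon\Catinfty\to\Ani$ is left adjoint to the inclusion of anima into $\infty$-categories.
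We put $\PSh(\Ical)=\Fun(\Ical^{\op},\Ani)$.
For a functor $u$, restriction of presheaves along $u$ is denoted by $u^*$, and its left adjoint by $u_!$.
In a fiber product, $\Ar(\Ical)$ is attached to the factor on its left by the source and to the factor on its right by the target.

\section{Recollection on left Kan extensions}\label{sec:Kan}

Everything in this section is standard, and none of it concerns pushouts.

\begin{recollection}[the presheaf generated by a functor]\label{rec:L}
Unstraightening is a fully faithful functor $\Un\colon\PSh(\Ical)\to(\Catinfty)_{/\Ical}$ whose image consists of the right fibrations, and it turns restriction into base change \cite[\S2.2.1]{HTT}.
For any functor $\Ecal\to\Ical$, the source projection $\Ar(\Ical)\times_{\Ical}\Ecal\to\Ical$ is the free cartesian fibration on $\Ecal$, with $\Ecal$ included by means of identity arrows \cite[Theorem 4.5]{GHN}.
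Realizing its fibers therefore gives a left adjoint $L_{\Ical}$ of $\Un$:
\begin{equation}\label{eq:L}
L_{\Ical}(\Ecal)(i)=\abs{\Ical_{i/}\times_{\Ical}\Ecal}.
\end{equation}
The counit $L_{\Ical}\Un(F)\to F$ is an equivalence.
It sends a pair $(\alpha\colon i\to i',\ x\in F(i'))$ to $\alpha^*x\in F(i)$.
\end{recollection}

\begin{recollection}[the pointwise formula]\label{rec:Kan}
Let $u\colon\Ical\to\Jcal$ be a functor.
\begin{enumerate}
\item[(i)] There is an equivalence $u_!L_{\Ical}(\Ecal)\simeq L_{\Jcal}(\Ecal)$, natural in $\Ecal\in(\Catinfty)_{/\Ical}$, because both sides are left adjoint to $G\mapsto\Un(u^*G)\simeq\Ical\times_{\Jcal}\Un(G)$.
Under this equivalence, the transpose $u_!F\to G$ of a map $F\to u^*G$ is obtained by applying $L_{\Jcal}$ to the corresponding functor $\Un(F)\to\Un(G)$.
In particular, the counit $u_!u^*G\to G$ is obtained, naturally in $G$, from the projection $\Ical\times_{\Jcal}\Un(G)\to\Un(G)$.

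\item[(ii)] If $u$ is fully faithful, then the unit $F\to u^*u_!F$ is an equivalence.
Indeed, its value at $i$ is induced by the equivalence $\Ical_{i/}\to\Jcal_{u(i)/}\times_{\Jcal}\Ical$.

\item[(iii)] If $\Ecal\to\Ical$ is a cartesian fibration, then cartesian transport is right adjoint to the inclusion of the fiber $\Ecal_i\to\Ical_{i/}\times_{\Ical}\Ecal$, so this inclusion induces $\abs{\Ecal_i}\simeq L_{\Ical}(\Ecal)(i)$.
Hence, if a functor between cartesian fibrations over $\Ical$ induces equivalences on the realizations of all fibers, then it is inverted by $L_{\Ical}$, and by (i) also by $L_{\Jcal}$.
\end{enumerate}
\end{recollection}

\section{Computing Kan extensions via gluing}\label{sec:gluing}

The goal of this section is to describe $\gbar_!$ for a pushout \eqref{sq:pushout} with $f$ fully faithful.
Since $\Fun((-)^{\op},\Ani)$ takes colimits to limits, restriction is an equivalence
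\begin{equation}\label{eq:glue}
\PSh(\Dcal)\xrightarrow{\ \sim\ }\PSh(\Bcal)\times_{\PSh(\Acal)}\PSh(\Ccal).
\end{equation}
We denote the restrictions of $Z\in\PSh(\Dcal)$ by $Z_{\Acal}$, $Z_{\Bcal}$, and $Z_{\Ccal}$, so that $f^*Z_{\Bcal}\simeq Z_{\Acal}\simeq g^*Z_{\Ccal}$.
We write $\varepsilon$ for the counit of $f_!\dashv f^*$.

\begin{proposition}\label{prop:gluing}
Let $X\in\PSh(\Bcal)$, let $W=\gbar_!X$, and let $\theta\colon X\to W_{\Bcal}$ be the unit.
\begin{enumerate}
\item[(a)] The transpose $g_!f^*X\to W_{\Ccal}$ of $f^*\theta\colon f^*X\to f^*W_{\Bcal}\simeq g^*W_{\Ccal}$ is an equivalence.
\item[(b)] The following naturality square is a pushout:
\begin{equation}\label{sq:counit}
\begin{tikzcd}
f_!f^*X \arrow[r,"\varepsilon"] \arrow[d,"f_!f^*\theta"'] & X \arrow[d,"\theta"] \\
f_!f^*W_{\Bcal} \arrow[r,"\varepsilon"'] & W_{\Bcal}.
\end{tikzcd}
\end{equation}
\end{enumerate}
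\end{proposition}

\begin{proof}
Conditions (a) and (b) make sense for any $W\in\PSh(\Dcal)$ and any $\theta\colon X\to W_{\Bcal}$, and they are invariant under equivalence of such pairs.
So it suffices to construct one pair that satisfies them, and to check that it has the universal property of $\gbar_!X$.

\emph{Construction.}
Put $Y=g_!f^*X$, let $\eta\colon f^*X\to g^*Y$ be the unit, and form the pushout
\begin{equation}\label{sq:P}
\begin{tikzcd}
f_!f^*X \arrow[r,"\varepsilon"] \arrow[d,"f_!\eta"'] & X \arrow[d,"\theta"] \\
f_!g^*Y \arrow[r,"\sigma"'] & P.
\end{tikzcd}
\end{equation}
Since $f$ is fully faithful, the unit $\id\to f^*f_!$ is an equivalence, and by a triangle identity so is $f^*\varepsilon$.
As $f^*$ preserves pushouts, $f^*\sigma$ is an equivalence, and hence so is the transpose $\sigma'\colon g^*Y\simeq f^*f_!g^*Y\to f^*P$ of $\sigma$.
By \eqref{eq:glue} we may glue along $\sigma'$ to obtain $W\in\PSh(\Dcal)$ with $W_{\Bcal}=P$ and $W_{\Ccal}=Y$.

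View \eqref{sq:P} as a morphism of arrows $f_!\eta\to\theta$.
Its transpose is the equivalence of arrows $(\id,\sigma')\colon\eta\to f^*\theta$.
Thus the map in (a) is the transpose of $\eta$, which is $\id_Y$.
Moreover, the pushout square \eqref{sq:P} is equivalent to the counit $f_!f^*\theta\to\theta$, which is the square in (b).

\emph{Universal property.}
For $Z\in\PSh(\Dcal)$, consider the commutative diagram
\begin{equation}\label{diag:paste}
\begin{tikzcd}[column sep=3.2em]
\Map(W,Z) \arrow[r,"\gbar^*"] \arrow[d,"\fbar^*"']
& \Map(W_{\Bcal},Z_{\Bcal}) \arrow[r,"-\circ\theta"] \arrow[d,"f^*"]
& \Map(X,Z_{\Bcal}) \arrow[d,"f^*"] \\
\Map(W_{\Ccal},Z_{\Ccal}) \arrow[r,"g^*"']
& \Map(W_{\Acal},Z_{\Acal}) \arrow[r,"-\circ f^*\theta"']
& \Map(f^*X,Z_{\Acal}).
\end{tikzcd}
\end{equation}
The left square is a pullback by \eqref{eq:glue}.
The right square is a pullback because, by adjunction, it is obtained by mapping the pushout \eqref{sq:counit} into $Z_{\Bcal}$.
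The bottom composite is an equivalence by (a).
Hence the top composite is an equivalence, which says that $\theta$ exhibits $W$ as $\gbar_!X$.
\end{proof}

\section{The four types of mapping anima}\label{sec:mapping}

We now deduce Theorem~\ref{thm:main}, starting with its last item.

\subsection{Mapping anima between objects of \texorpdfstring{$\Bcal$}{B}}

The square \eqref{sq:fourth} is what \eqref{sq:counit} becomes when $X$ is representable and the Kan extensions are written out.

\begin{corollary}\label{cor:fourth}
Item \textup{(4)} of Theorem~\ref{thm:main} holds for every pushout \eqref{sq:pushout} with $f$ fully faithful.
\end{corollary}

\begin{proof}
Put $d=\gbar(b_1)$ and apply Proposition~\ref{prop:gluing} to $X=\Map_{\Bcal}(-,b_1)$.
By the Yoneda lemma, $W=\Map_{\Dcal}(-,d)$ and $\theta$ is the map induced by $\gbar$.
Write
\[
\Ecal=\Un(f^*X)=\Acal\times_{\Bcal}\Bcal_{/b_1}.
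\]
The map $f^*\theta$ corresponds to a functor $\Ecal\to\Un(W_{\Ccal})=\Ccal\times_{\Dcal}\Dcal_{/d}$ over $\Ccal$.
Its extension to the free cartesian fibration is
\begin{align*}
\kappa\colon\Ar(\Ccal)\times_{\Ccal}\Ecal&\longrightarrow\Ccal\times_{\Dcal}\Dcal_{/d},\\
(\gamma\colon c\to g(a),\ \beta\colon f(a)\to b_1)&\longmapsto(c,\ \gbar(\beta)\circ\fbar(\gamma)).
\end{align*}
By Recollection~\ref{rec:Kan}(i), the map $L_{\Ccal}(\Ecal)\to W_{\Ccal}$ that $\kappa$ induces on realizations of fibers is the equivalence of Proposition~\ref{prop:gluing}(a).
So the base change $\kappa_{\Acal}$ of $\kappa$ along $g$ also induces equivalences on realizations of fibers, and $L_{\Bcal}(\kappa_{\Acal})$ is an equivalence by Recollection~\ref{rec:Kan}(iii).

By the definition of $\kappa$, we have a commutative diagram of $\infty$-categories over $\Bcal$
\[
\begin{tikzcd}
\Ecal \arrow[r,equal] \arrow[d]
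& \Ecal \arrow[r] \arrow[d,"{\Un(f^*\theta)}"]
& \Bcal_{/b_1} \arrow[d,"{\Un(\theta)}"] \\
\Acal\times_{\Ccal}\Ar(\Ccal)\times_{\Ccal}\Ecal \arrow[r,"\kappa_{\Acal}"']
& \Acal\times_{\Dcal}\Dcal_{/d} \arrow[r]
& \Bcal\times_{\Dcal}\Dcal_{/d}.
\end{tikzcd}
\]
Here the left vertical functor is $(a,\beta)\mapsto(a,\id_{g(a)},a,\beta)$, and each term in the bottom row lies over $\Bcal$ through its first factor.
By Recollection~\ref{rec:Kan}(i), $L_{\Bcal}$ takes the right square to the pushout \eqref{sq:counit}.
Since it inverts $\kappa_{\Acal}$, it takes the outer rectangle to a pushout as well.

Evaluate this pushout of presheaves at $b_0$.
By \eqref{eq:L}, its left column is that of \eqref{sq:fourth}.
Its right column is identified with that of \eqref{sq:fourth} by the counit of Recollection~\ref{rec:L}, which precomposes with the arrow $\alpha$ out of $b_0$.
The rows are therefore
\[
(\alpha,\beta)\mapsto\beta\circ\alpha
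\qquad\text{and}\qquad
(\alpha,\gamma,\beta)\mapsto\gbar(\beta)\circ\fbar(\gamma)\circ\gbar(\alpha),
\]
and the square is \eqref{sq:fourth}.
\end{proof}

\subsection{The other three types via isolated objects}\label{subsec:three}

To finish, we apply Corollary~\ref{cor:fourth} to a second presentation of the same $\infty$-category $\Dcal$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove (1)--(3).
Fix $c_0,c_1\in\Ccal$, let $\{s,t\}$ be the discrete category on two objects, and put
\[
\Acal'=\Acal\sqcup\{s,t\}\qquad\text{and}\qquad\Bcal'=\Bcal\sqcup\{s,t\}.
\]
Extend $g$ to $\Acal'$ by $s\mapsto c_0$ and $t\mapsto c_1$, and extend $\gbar$ to $\Bcal'$ by $s\mapsto\fbar(c_0)$ and $t\mapsto\fbar(c_1)$.
In the diagram
\[
\begin{tikzcd}[column sep=3em]
\Acal \arrow[r] \arrow[d,"f"',hook] & \Acal' \arrow[r] \arrow[d,"f\sqcup\id",hook] & \Ccal \arrow[d,"\fbar"] \\
\Bcal \arrow[r] & \Bcal' \arrow[r] & \Dcal
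\end{tikzcd}
\]
the left square and the outer rectangle are pushouts, hence so is the right square.
Since $f\sqcup\id$ is fully faithful, Corollary~\ref{cor:fourth} applies to the right square.

We use it for the pairs of objects $(s,t)$, $(b,t)$, and $(s,b)$, where $b\in\Bcal$.
In each case there is no morphism in $\Bcal'$ from the first object to the second.
So both anima in the top row of \eqref{sq:fourth} are empty, and the bottom row is an equivalence.
Now
\begin{align*}
\Bcal'_{s/}\times_{\Bcal'}\Acal'&\simeq\{s\},
& \Bcal'_{b/}\times_{\Bcal'}\Acal'&\simeq\Bcal_{b/}\times_{\Bcal}\Acal,\\
\Acal'\times_{\Bcal'}\Bcal'_{/t}&\simeq\{t\},
& \Acal'\times_{\Bcal'}\Bcal'_{/b}&\simeq\Acal\times_{\Bcal}\Bcal_{/b},
\end{align*}
so the three bottom rows read
\begin{align*}
\Map_{\Ccal}(c_0,c_1)\simeq\abs{\{c_0\}\times_{\Ccal}\Ar(\Ccal)\times_{\Ccal}\{c_1\}}
&\xrightarrow{\ \sim\ }\Map_{\Dcal}(\fbar(c_0),\fbar(c_1)),\\
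\abs{\Bcal_{b/}\times_{\Bcal}\Acal\times_{\Ccal}\Ccal_{/c_1}}
&\xrightarrow{\ \sim\ }\Map_{\Dcal}(\gbar(b),\fbar(c_1)),\\
\abs{\Ccal_{c_0/}\times_{\Ccal}\Acal\times_{\Bcal}\Bcal_{/b}}
&\xrightarrow{\ \sim\ }\Map_{\Dcal}(\fbar(c_0),\gbar(b)).
\end{align*}
All three are given by composition in $\Dcal$; in particular, the first is $\gamma\mapsto\fbar(\gamma)$.
As $c_0$, $c_1$, and $b$ were arbitrary, these are items (1), (2), and (3).
\end{proof}

\end{document}
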